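\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.0cm,bottom=2.0cm,left=3.0cm,right=3.0cm,includehead,includefoot]{geometry}

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{thm}{Main Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Central Invariants of All Bihamiltonian Reductions\\ of the KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the central invariants of every semisimple bihamiltonian structure of every finite-component reduction of the KP hierarchy, and show that they equal $\frac1{24}$ whenever the Hamiltonians are the usual traces of powers of the Lax operator. We also classify the reductions that carry such a structure.
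\end{abstract}

\parskip 1ex

\section{Introduction}

A dispersive deformation of a semisimple bihamiltonian structure of hydrodynamic type is determined, up to Miura type transformations, by its central invariants \cite{LZ,DLZ1}. These are functions of one variable, and they can be prescribed arbitrarily \cite{CPS}. The constant value $\frac1{24}$ is distinguished, because it singles out the topological deformation of the principal hierarchy of a semisimple Frobenius manifold \cite{DZ,LWZ}.

The invariants have been computed one family at a time. Dubrovin, Liu and Zhang treated the Drinfeld--Sokolov hierarchies, among them the Gelfand--Dickey hierarchies \cite{DLZ2}. Liu, Zhang and Zhou obtained the value $\frac1{24}$ for the constrained KP hierarchies \cite{LZZ}, and a version of the conjecture they drew from this was proved in \cite{CLPS}. The same value was found for some low-dimensional reductions of $W$-algebras \cite{Din} and for several lattice hierarchies \cite{LQW}. Each of these computations starts from explicit formulae for the two brackets.

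The Gelfand--Dickey and constrained KP hierarchies are both reductions of the KP hierarchy: the coefficients of the operator
\[
\cL=D+UD^{-1}+U_2D^{-2}+\cdots,\qquad D=\e\p_x,
\]
are expressed through finitely many fields. In both cases there is an integer $r\ge1$ such that the flows take the form
\begin{equation}\label{std}
\frac{\p v}{\p t_k}=P_1\frac{\delta H_k}{\delta v}=P_2\frac{\delta H_{k-r}}{\delta v}\quad(k\ge1),\qquad
H_k=\frac{r}{k+r}\int\res\cL^{k+r}dx .
\end{equation}
Such reductions are very special, since the $N$-component reductions of the dispersionless KP hierarchy depend on $N$ functions of one variable \cite{GT}. Dispersive corrections to these reductions were studied in \cite{FM}. In this paper we determine the central invariants for all reductions at once. We assume no formula for the Lax operator or for the brackets, and we find out afterwards which ones can occur.

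The answer involves the families of rational functions
\begin{equation}\label{rat}
\Lm(p)=\frac{B_0(p)}{\prod_{\alpha=1}^m(p-w_\alpha)^{n_\alpha}}=p^n+O(p^{n-2}),\qquad p\to\infty,
\end{equation}
where $B_0$ is a polynomial. Here $m\ge0$, $n_\alpha\ge1$, and either $n\ge1$, or $n=-1$ and some $n_\alpha\ge2$. We call $(n;n_1,\dots,n_m)$ a \emph{type} if the number of parameters $N=n-1+\sum(n_\alpha+1)$ is positive. A polynomial $F(\Lm)$ is \emph{admissible} if $\deg F\le1$; for the types $(1;1,\dots,1)$ we allow $\deg F\le2$. To each type we attach in Sec.\,\ref{sec-2} a reduction of the KP hierarchy, together with compatible local Hamiltonian operators $Q_F$ labelled by the admissible $F$.

\begin{thm}
Let $(P_1,P_2)$ be a semisimple bihamiltonian structure preserved by the flows $t_2$ and $t_3$ of a reduction of the KP hierarchy. Let $u_i$ be its canonical coordinates, $f^i$ the diagonal entries of its first metric, and $\bar U$ the dispersionless limit of $U$.
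\begin{itemize}
\item[(a)] The central invariants are
\begin{equation}\label{main}
c_i=\frac1{24}\Big(f^i\,\frac{\p\bar U}{\p u_i}\Big)^{-1}.
\end{equation}
\item[(b)] If \eqref{std} holds for some $r\ge1$, then all the central invariants equal $\frac1{24}$.
\item[(c)] Near a generic point, the reduction is equivalent to the reduction of some type $(n;n_1,\dots,n_m)$, and $(P_1,P_2)$ is Miura equivalent to a pair $(Q_{F_1},Q_{F_2})$. Conversely, every type and every pair of linearly independent admissible polynomials occurs. The central invariants of the pair are the values of
\begin{equation}\label{cF}
\frac{F_1}{24\,(F_1F_2'-F_1'F_2)}
\end{equation}
at the critical values of $\Lm$. For $(F_1,F_2)=(1,\Lm)$ they equal $\frac1{24}$.
\end{itemize}
\end{thm}

The theorem of \cite{LZZ} is the case of (b) given by the types $(n;1)$. The main points here are (a), (b) and the necessity in (c). The existence statement is classical when all $n_\alpha=1$ \cite{Kr,Di}. For multiple poles it is related to the study of Hirota equations for genus zero Hurwitz spaces in \cite{Hir}; we give a direct construction, which also produces the brackets.

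Several tools are borrowed. The description of central invariants by the roots of the symbol of the pencil comes from \cite{DLZ2}, see also \cite{LPR}. The Loewner equations for dispersionless reductions are due to Gibbons and Tsarev \cite{GT}, and the associated metrics were studied in \cite{GLR}. The factorization of Lax operators goes back to \cite{KW,Di}.

In Sec.\,\ref{sec-2} we define reductions and construct those of rational type. In Sec.\,\ref{sec-3} we recall the central invariants and relate them to the dispersion relations of the flows. Sec.\,\ref{sec-4} contains the proof of the Main Theorem, and Sec.\,\ref{sec-5} its consequence for Frobenius manifolds.

\section{The reductions of the KP hierarchy and their bihamiltonian structures}\label{sec-2}

Let $M\subset\C^N$ be a domain with coordinates $v=(v_1,\dots,v_N)$, and let $\cO$ be its ring of holomorphic functions. We shrink $M$ whenever convenient. Denote by $\A$ the ring of series $\sum_{k\ge0}\e^kf_k$, where $f_k$ is a polynomial over $\cO$ in the $x$-derivatives of $v$, homogeneous of differential degree $k$. We call $f_0$ the leading term. A Miura type transformation is an invertible substitution $v\mapsto\tilde v\in\A^N$. The residue of a pseudo-differential operator is its coefficient of $D^{-1}$, and $\Tr=\int\res\,dx$.

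A \emph{reduction of the KP hierarchy} is an operator $\cL=D+UD^{-1}+\cdots$ with coefficients in $\A$, together with evolutionary flows of the fields $v$ such that
\begin{equation}\label{KP}
\e\frac{\p\cL}{\p t_k}=[(\cL^k)_+,\cL],\qquad k\ge1 .
\end{equation}
Here $\e\,\p v/\p t_k$ belongs to $\A^N$ and has zero leading term. Let $z(p,v)=p+\bar Up^{-1}+\cdots$ be the symbol of $\cL$ at $\e=0$. To exclude redundant fields, we require the series $\p z/\p v_j$ to be linearly independent.

For $S\in\C((z^{-1}))$ we write $S_+=S(\cL)_+$, and we denote by $\p_S$ the linear combination of the flows for which $\e\p_S\cL=[S_+,\cL]$. Recall that $\p_SU=\p_x\res S(\cL)$, and that $U$ solves the KP equation
\begin{equation}\label{KPeq}
3U_{t_2t_2}=\big(4U_{t_3}-12UU_x-\e^2U_{xxx}\big)_x .
\end{equation}
For an operator $E$ we put $E[h]=\psi^{-1}E\psi$, where $\psi=\exp(\e^{-1}\int h\,dx)$. Thus $D^k[h]=(D+h)^k1$ for $k\ge0$.

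If $\chi(z)=z-c+O(z^{-1})$ has constant coefficients, then $e^{-cx/\e}\chi(\cL)e^{cx/\e}$ is again a reduction, after a triangular linear change of the times. Two reductions are \emph{equivalent} if they are related by such a change and a Miura type transformation.

Now fix a type, and let $M$ be a small domain in the space of functions \eqref{rat} which have $N$ simple critical points $p_1,\dots,p_N$. The critical values $\Lm_j=\Lm(p_j)$ are coordinates on $M$. Comparing poles and values at the critical points, we get
\begin{equation}\label{Lw0}
\frac{\p\Lm}{\p\Lm_j}=\frac{a_j}{p-p_j}\,\Lm'(p),\qquad a_j=\frac1{\Lm''(p_j)} .
\end{equation}
Define $z=p+O(p^{-1})$ by $z^n=\Lm$.

\begin{lemma}\label{lem-ann}
A matrix differential operator whose coefficients are differential polynomials, and which annihilates the gradients of all the functions $\res z^k$, is zero. In particular, these gradients span an infinite-dimensional space over $\C$.
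\end{lemma}

\begin{proof}
The inverse series $p(z)=z-\sum_{k\ge1}\frac1k(\res z^k)z^{-k}$ has the gradient $\big(-a_j/(p-p_j)\big)_j$. The $l$-th $x$-derivative of $a_j/(p-p_j)$ at fixed $z$ is rational in $p$. It has a pole of order exactly $2l+1$ at $p_j$, and poles of lower order at the other $p_i$. So these derivatives are linearly independent over the differential polynomials. A finite-dimensional space of gradients would be annihilated by a Wronskian operator.
\end{proof}

\begin{prop}
There is a reduction with symbol $z=\Lm^{1/n}$, and there are local Hamiltonian operators $Q_F$, linear in the admissible polynomial $F$, with the following properties. They are preserved by all the flows. For every $G\in\C((z^{-1}))$,
\begin{equation}\label{QF}
Q_F\,\frac{\delta\Tr G(\cL)}{\delta v}=\p_Sv,\qquad S=F(\Lm)\frac{dG}{d\Lm}.
\end{equation}
In the coordinates $\Lm_j$, the contravariant metric of $Q_F$ is diagonal with entries $F(\Lm_j)/a_j$.
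\end{prop}

\begin{proof}
\emph{The Lax operator.} Put $d=\sum n_\alpha$. Let $A,B$ be monic differential operators of orders $d$ and $d+n$ with equal subleading coefficients, and let $\cL=(A^{-1}B)^{1/n}$. The KP flows lift to such pairs \cite{Kr}:
\begin{equation}\label{AB}
\e\p_SA=\tilde S_+A-AS_+,\qquad \e\p_SB=\tilde S_+B-BS_+,
\end{equation}
where $\tilde S=AS(\cL)A^{-1}=BS(\cL)B^{-1}$. We look for $A,B$ with coefficients in $\A$ and leading symbols $A_0=\prod(p-w_\alpha)^{n_\alpha}$ and $B_0$, and for $h_\alpha\in\A[[\zeta]]$, such that
\begin{equation}\label{ric}
(A-\zeta^{n_\alpha}B)[h_\alpha]=0,\qquad\alpha=1,\dots,m .
\end{equation}
As the leading term of $h_\alpha$ we take a solution $h^0_\alpha=w_\alpha+\kappa_\alpha\zeta+\cdots$ of $\Lm(h_\alpha^0)=\zeta^{-n_\alpha}$; here $\kappa_\alpha\ne0$. The corrections of order $\e^k$ must satisfy
\[
(\delta A-\zeta^{n_\alpha}\delta B)(h^0_\alpha)+\zeta^{n_\alpha-1}e_\alpha(\zeta)\,\delta h_\alpha=\text{known terms},\qquad e_\alpha(0)\neq0 .
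\]
This prescribes the polynomial $\delta A$ modulo $\prod(p-w_\alpha)^{n_\alpha-1}$ and then determines $\delta h_\alpha$. So there is a solution with $\delta B=0$ and $\deg\delta A<d-m$. The solutions of the homogeneous system are exactly the tangent vectors to $M$.

By \eqref{AB}, the equation $(A-\zeta^{n_\alpha}B)\psi=0$ is compatible with $\e\p_S\psi=S_+\psi$. Hence \eqref{AB}, together with
\begin{equation}\label{hflow}
\p_Sh_\alpha=\p_x\,S_+[h_\alpha],
\end{equation}
solves the linearization of \eqref{ric}. The lowest order term of any solution of that linearization is tangent to $M$. Subtracting order by order, we find a unique flow of $v$ which induces \eqref{AB} and \eqref{hflow}. This gives the reduction.

For a generic constant $\lm$ the roots of $B_0-\lm A_0$ are simple. Each of them extends uniquely to a solution $h\in\A$ of $(B-\lm A)[h]=0$, and this solution also satisfies \eqref{hflow}.

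\emph{Factorization.} Put $b_1=h_1|_{\zeta=0}$ and $l_1=D-b_1$. Then $A=A_1l_1$. The Darboux transformation $\cL\mapsto l_1\cL l_1^{-1}$, $\psi\mapsto l_1\psi$ preserves \eqref{KP} and \eqref{hflow}, and it acts by
\[
h_1\mapsto h_1+\e\p_x\log\frac{h_1-b_1}{\zeta},\qquad h_\alpha\mapsto h_\alpha+\e\p_x\log(h_\alpha-b_1)\quad(\alpha\ne1).
\]
The new series lie in $\A[[\zeta]]$. They satisfy $A_1[h_\alpha]=O(\zeta^{n_\alpha})$, with $n_1$ lowered by one. Iterating, we obtain $A=l_d\cdots l_1$ with $l_s=D-b_s$. Each $b_s$ belongs to one root of $A_0$, and those belonging to the same root differ by elements of $\e\p_x\A$. Since $E[b]=\res E(D-b)^{-1}$ for a differential operator $E$, we have
\begin{equation}\label{bflow}
\p_Sb_s=\p_xJ_s,\qquad J_s=\res\big(T_sS(\cL)T_s^{-1}l_s^{-1}\big),\quad T_s=l_{s-1}\cdots l_1 .
\end{equation}
The operators $B-\lm A$ factor in the same way, up to a constant.

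\emph{The Hamiltonian operators.} For generic $\lm$, put $Z=A^{-1}(B-\lm A)$ and $F=\Lm-\lm$. For the types $(1;1,\dots,1)$ we also allow
\[
Z=(B-\mu A)^{-1}(B-\lm A),\qquad F=(\Lm-\lm)(\Lm-\mu)/(\lm-\mu).
\]
In both cases $Z$ is a series in $\cL$ with constant coefficients, and $d\log Z=d\Lm/F$. Collect the $b_s$ and $J_s$ of both factors of $Z$ into vectors $b$ and $J$. Let $\langle\,,\rangle$ be the diagonal form with entries $+1$ for the numerator and $-1$ for the denominator. For $S=dG/d\log Z$, the cyclicity of the trace gives
\begin{equation}\label{dH}
\delta\Tr G(\cL)=\Tr\big(S(\cL)Z^{-1}\delta Z\big)=-\int\langle\delta b,J\rangle\,dx .
\end{equation}
Let $\one=(1,\dots,1)$. The subleading coefficient of $Z$ is constant, so $\langle b,\one\rangle$ is constant. By \eqref{bflow}, $\langle J,\one\rangle$ is constant too. Its leading term is the residue of $S\,d\log Z=dG$, so $\langle J,\one\rangle=0$. If $\langle\one,\one\rangle=0$, we replace $b$ by $b-b_1\one$ and $J$ by $J-J_1\one$. This preserves \eqref{dH} and the equation $\p_Sb=\p_xJ$.

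Let $Y$ consist of the vectors orthogonal to $\one$ whose entries agree when they belong to the same root. If $\langle\one,\one\rangle=0$, we also require the first entry to vanish. The number of distinct roots is $N+2$ in this case and $N+1$ otherwise, so $\dim Y=N$. Modulo constants and elements of $\e\p_x\A$, the vector $b$ takes values in $Y$.

By \eqref{Lw0}, every root $w$ satisfies $\p w/\p\Lm_j=-a_j/(w-p_j)$. Apply the residue theorem to $d\log Z/\big((p-p_i)(p-p_j)\big)$. For the leading term $b^0$ of $b$ it gives
\begin{equation}\label{metric}
-\langle db^0,db^0\rangle=\sum_j\frac{a_j}{F(\Lm_j)}\,d\Lm_j^2 .
\end{equation}
So the form is nondegenerate on $Y$, and the orthogonal projection $y$ of $b$ to $Y$ is a Miura type transformation of $v$. Write $b=\mathrm{const}+y+\e\p_xg$, where $g$ takes values in $Y^\perp$. Let $g_*$ be the linearization of $g$ with respect to $y$. Then \eqref{bflow} and \eqref{dH} give
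\[
-\p_x\frac{\delta\Tr G(\cL)}{\delta y}=(1-\p_x\,\omega)\,\p_Sy,\qquad\omega=\e^2g_*^\dagger\,\p_x\,g_* .
\]
Thus \eqref{QF} holds for the local operator $Q_F=-(1-\p_x\,\omega)^{-1}\p_x$, whose metric is \eqref{metric}.

This operator is the gauge transform \cite{SW} of $-\p_x$ by the two-form $\omega$, which is exact, being the pull-back of a constant form. It is therefore Hamiltonian. Indeed, let $\theta$ be a primitive of $\omega$. For a Hamiltonian operator $Q$, the Lie derivative of $Q$ along $\pm Q\theta$ equals $-Q\omega Q$. So the formal solution of $dQ/dt=-Q\omega Q$ with $Q(0)=-\p_x$ is obtained from $-\p_x$ by Miura type transformations, and $Q(1)=Q_F$.

Formula \eqref{QF} covers all $S$ for which $S\,d\log Z$ has no residue. Any $S$ can be made so by adding a combination of $1$ and $z$, whose flows are $0$ and $\p_x$. Hence all the flows preserve $Q_F$.

With scalar multiples, we have now defined $Q_F$ on an open set of admissible $F$. By \eqref{QF} and Lemma \ref{lem-ann}, applied to the lowest order in $\e$, every linear relation among these $F$ holds also among the $Q_F$. So $Q_F$ extends linearly to all admissible $F$. The Jacobi identity is polynomial in $F$, and therefore persists.
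\end{proof}

For $n\ge1$ the pair $(Q_1,Q_\Lm)$ satisfies \eqref{std} with $r=n$, and by Lemma \ref{lem-ann} no other pair does. For the types $(n;1)$ it is therefore the pair studied in \cite{LZZ}.

\section{Definition of the central invariants}\label{sec-3}

We consider pairs of compatible Hamiltonian operators of the form
\[
P_a^{ij}=g_a^{ij}\p_x+\sum_l\Gamma^{ij}_{l;a}v_{l,x}+\sum_{k\ge1}\e^k\big(\Pi^{ij}_{k;a}\,\p_x^{k+1}+\cdots\big),\qquad a=1,2 .
\]
The coefficient of $\e^k$ is homogeneous of degree $k+1$, and the dots stand for terms containing $x$-derivatives of $v$. The metrics $g_1,g_2$ are assumed nondegenerate; they are then flat. The pair is \emph{semisimple} if the roots $u_1,\dots,u_N$ of $\det(g_2-ug_1)$ are distinct and form a system of coordinates. In these canonical coordinates $g_1^{ij}=f^i\delta_{ij}$ and $g_2^{ij}=u_if^i\delta_{ij}$, and the central invariants are
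\[
c_i=\frac1{3(f^i)^2}\Big(\Pi^{ii}_{2;2}-u_i\Pi^{ii}_{2;1}+\sum_{j\ne i}\frac{(\Pi^{ji}_{1;2}-u_i\Pi^{ji}_{1;1})^2}{f^j(u_j-u_i)}\Big).
\]
We use two results of \cite{DLZ1}: the function $c_i$ depends only on $u_i$, and two semisimple pairs with the same metrics and the same central invariants are related by a Miura type transformation. From now on $\p_j=\p/\p u_j$.

Replacing $D$ by $\xi$, we regard $\e P_a$ as a matrix of symbols $\sum_k\e^ks_k$. Here $s_k$ is a Laurent series in $\xi$ whose coefficients are differential polynomials of degree $k$, and the product is
\[
s\star s'=\sum_{l\ge0}\frac{\e^l}{l!}\,\p_\xi^ls\;\p_x^ls' .
\]
We call $s_0\in\cO((\xi))$ the principal symbol. The matrix $\e P_1$ is invertible in this algebra, and $R=P_2P_1^{-1}$ has principal symbol $R_0=\mathrm{diag}(u_1,\dots,u_N)+O(\xi)$.

Fix $i$. Let $\lm(u,\xi)=u_i+O(\xi)$ be the $i$-th eigenvalue of $R_0$, and let $e=\p_i+O(\xi)$ be an eigenvector. By skew-symmetry $\lm$ is even in $\xi$ and the matrices $\Pi_{1;a}$ are antisymmetric. Second order perturbation theory then gives
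\begin{equation}\label{eig}
\lm=u_i+3c_if^i\xi^2+O(\xi^4).
\end{equation}
Where $c_i\ne0$, we can differentiate elements of $\cO((\xi))$ at fixed $\lm$, by means of
\[
\D_j=\p_j-\frac{\p_j\lm}{\p_\xi\lm}\,\p_\xi .
\]

\begin{lemma}\label{lem-disp}
Let $u_t=V$ be a flow with hydrodynamic leading term which preserves $P_1$ and $P_2$, and let $\ell_0$ be the principal symbol of its linearization $\ell=\e V_*$. Then the leading term is diagonal, $u_{j,t}=V_ju_{j,x}$, and $\ell_0e=\Omega e$ with an odd series
\begin{equation}\label{Om}
\Omega=V_i\,\xi+2c_if^i\,\p_iV_i\;\xi^3+O(\xi^5).
\end{equation}
If $c_i\ne0$, then for all $j$
\begin{equation}\label{cons}
\D_j\Omega=V_j\,\D_j\xi
\end{equation}
and
\begin{equation}\label{norm}
\D_jC=0,\qquad\text{where}\quad C=\sum_l(u_l-\lm)f^l\,(\D_l\xi)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis reads $\e\p_tP_a=\ell P_a+P_a\ell^\dagger$, so $\e\p_tR=[\ell,R]$. Hence $\ell_0$ commutes with $R_0$. This shows that the leading term is diagonal and that $e$ is an eigenvector of $\ell_0$. The principal symbol of $\e P_1$ conjugates the pair $\big(R_0(-\xi)^T,\ell_0(-\xi)^T\big)$ to $\big(R_0(\xi),-\ell_0(\xi)\big)$, so $\Omega$ is odd.

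The differences of the eigenvalues of $R_0$ are invertible. So we can find, order by order, a matrix $T$ of symbols such that $T^{-1}RT$ is diagonal. Its $i$-th entry $R_i=\lm+O(\e)$ satisfies $\e\p_tR_i=[\ell_i,R_i]$, where $\ell_i=(T^{-1}\ell T-\e T^{-1}T_t)_{ii}=\Omega+O(\e)$. The terms of order $\e$ give
\[
\p_t\lm=\p_\xi\Omega\,\p_x\lm-\p_x\Omega\,\p_\xi\lm,\qquad\text{that is,}\qquad (V_j-\p_\xi\Omega)\,\p_j\lm+\p_j\Omega\,\p_\xi\lm=0 .
\]
This is \eqref{cons}. For $j=i$, the coefficient of $\xi^2$ gives \eqref{Om}.

To prove \eqref{norm}, consider the flow $u_t=(P_2-\mu P_1)\rho$. Here $\mu$ is a constant and $\rho(x)$ is a vector of arbitrary functions, whose jets we adjoin to the coefficients of the symbols. This flow is Hamiltonian for $P_2-\mu P_1=(R-\mu)P_1$, and so preserves it. Multiplying the invariance equation by $P_1^{-1}$ and conjugating by $T$, we get
\[
\e\p_tR_i=\gamma\star(R_i-\mu)+(R_i-\mu)\star\gamma',
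\]
where $\gamma,\gamma'$ are linear in the jets of $\rho$ and polynomial in $\mu$. The terms of order $\e^0$ give $\gamma'_0=-\gamma_0$. Those of order $\e$ give
\[
\p_t\lm=\p_\xi\gamma_0\,\p_x\lm-\p_x\gamma_0\,\p_\xi\lm+(\lm-\mu)(\gamma_1+\gamma_1').
\]
Put $\mu=\lm$ and divide by $-\p_\xi\lm$. Let $P^{[0]}_\lm$ denote the hydrodynamic part of $P_2-\lm P_1$. We find that $\sum_j\D_j\xi\,(P^{[0]}_\lm\rho)_j$ is the $x$-derivative of $\gamma_0$ at fixed $\lm$. Since $\rho$ is arbitrary, $P^{[0]}_\lm$ annihilates the covector $(\D_j\xi)$, the derivatives being taken at fixed $\lm$. So this covector is parallel for the metric $g_2-\lm g_1$, and its squared length $C$ is constant.
\end{proof}

\section{Proof of the Main Theorem}\label{sec-4}

\paragraph{The formula for the invariants.}
By Lemma \ref{lem-disp}, the leading term of the flow $t_2$ has the form $u_{j,t_2}=2p_ju_{j,x}$ with $p_j\in\cO$. Put $a_j=\p_j\bar U$. The dispersionless Lax equation $z_{t_2}=2pz_x-2\bar U_xz_p$ becomes the system of Loewner equations
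\begin{equation}\label{Lw}
\nabla_jz=0,\qquad\nabla_j=\p_j-\frac{a_j}{p-p_j}\,\p_p .
\end{equation}
Since the $\p_jz$ are linearly independent, the $a_j$ do not vanish and the $p_j$ are distinct.

Fix $i$, and let $\Omega_2,\Omega_3$ be the series of Lemma \ref{lem-disp} for the flows $t_2,t_3$. Linearize \eqref{KPeq} at a constant solution and apply the result to $e$. The linearization of $U$ takes the nonzero value $a_i+O(\xi)$ on $e$. Therefore $3\Omega_2^2=4\xi\Omega_3-12\bar U\xi^2-\xi^4$, which we write as
\begin{equation}\label{Om23}
\Omega_2=2\xi\pi,\qquad\Omega_3=\xi\big(3\pi^2+\tfrac14\xi^2+3\bar U\big),\qquad\pi=p_i+\kappa\xi^2+O(\xi^4).
\end{equation}
In particular, the velocities of the flow $t_3$ are $3p_j^2+3\bar U$. For the two flows, \eqref{Om} reads
\[
\kappa=2c_if^i\,\p_ip_i,\qquad 6p_i\kappa+\tfrac14=2c_if^i\,(6p_i\,\p_ip_i+3a_i).
\]
Eliminating $\kappa$, we obtain $24c_if^ia_i=1$. This proves (a).

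\paragraph{The two metrics.}
The $\nabla_j$ are the derivatives at fixed $z$, so they commute. This gives the Gibbons--Tsarev equations
\begin{equation}\label{GT}
\p_lp_j=\frac{a_l}{p_l-p_j},\qquad\p_la_j=\frac{2a_ja_l}{(p_j-p_l)^2},\qquad l\ne j .
\end{equation}
For a vector field $X=\sum\varphi_j(u_j)\p_j$, let $g_X$ be the diagonal contravariant metric with entries $\varphi_j/a_j$. This definition does not change when each $u_j$ is replaced by a function of itself. By (a),
\[
g_1=g_{X_1},\quad g_2=g_{X_2},\qquad X_1=\sum_j\frac{1}{24c_j(u_j)}\p_j,\quad X_2=\sum_j\frac{u_j}{24c_j(u_j)}\p_j .
\]
Put $\beta_{jl}=\sqrt{a_j}\sqrt{a_l}/(p_j-p_l)^2$. By \eqref{GT}, the rotation coefficients of $g_X$ are $\sqrt{\varphi_j/\varphi_l}\,\beta_{jl}$, and $\p_k\beta_{jl}=\beta_{jk}\beta_{kl}$ for distinct indices. The Lam\'e equations for the flatness of $g_X$ therefore reduce to
\begin{equation}\label{flat}
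X\beta_{jl}+\tfrac12(\varphi_j'+\varphi_l')\beta_{jl}=0,\qquad j\ne l .
\end{equation}

Next put $p^\pm=\pi\pm\xi/2$. Substituting \eqref{Om23} into \eqref{cons}, we get
\[
\xi\,\D_j\pi=(p_j-\pi)\D_j\xi,\qquad (p^+-p_j)(p^--p_j)\,\D_j\xi=a_j\xi .
\]
Equivalently,
\begin{equation}\label{ppm}
\D_jp^\pm=-\frac{a_j}{p^\pm-p_j}.
\end{equation}
Note that $p^+=p_i+\xi/2+\cdots$, so a rational function of $p$ over $\cO$ which vanishes at $p^+$ is zero.

By a \emph{first integral} we mean a function $\Lm(p,u)$, rational in $p$, with $\nabla_j\Lm=0$ for all $j$. At $p=\infty$ it is a Laurent series in $z^{-1}$ with constant coefficients. Suppose that it is not constant. The lowest order terms of $\nabla_j\Lm=0$ at $p_j$ show that $p_j$ is a simple critical point, and that $\Lm_j=\Lm(p_j)$ satisfies
\begin{equation}\label{crit}
\p_l\Lm_j=\delta_{jl}\,a_j\Lm''(p_j).
\end{equation}
So the $\Lm_j$ are coordinates. At any other ramification point of $\Lm$ all the $\nabla_j$ are regular, so the value of $\Lm$ there is constant. We call such values the \emph{fixed branch values}.

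\begin{lemma}\label{lem-rat}
There are a nonconstant first integral $\Lm$ and polynomials $F_1,F_2$ of degree at most two such that $X_a\Lm_j=F_a(\Lm_j)$ for all $j$, and such that the vector fields $F_a(\Lm)\p_\Lm$ on $\mathbb P^1$ vanish at the fixed branch values.
\end{lemma}

\begin{proof}
\emph{Step 1: a dichotomy for $N\ge2$.} Let $X$ be $X_1$ or $X_2$. Put $x_j=Xp_j$ and $y_j=\frac12(X\log a_j+\varphi_j')$. Then \eqref{flat} says that
\[
y_j+y_l=2\,\frac{x_j-x_l}{p_j-p_l},\qquad j\neq l .
\]
Hence there is a polynomial $q(p)$ over $\cO$, of degree at most two, with
\begin{equation}\label{q}
q(p_j)=x_j,\qquad q'(p_j)=y_j\qquad\text{for all }j .
\end{equation}
Indeed, the values and derivatives of any such polynomial satisfy the same relations, so we may assume $x_1=y_1=x_2=0$. Then $y_2=0$. For $j>2$ we have $y_j=2x_j/(p_j-p_1)=2x_j/(p_j-p_2)$, so $x_j=y_j=0$. Define
\[
W(p)=q(p)+\sum_j\frac{\varphi_ja_j}{p-p_j},\qquad\text{so that}\qquad W\p_p=X+q\p_p-\sum_j\varphi_j\nabla_j .
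\]
Let $W_1,W_2$ be the functions obtained from $X_1,X_2$.

Now let $X,\varphi_j,q,W$ refer to $X_2-\lm X_1$, with derivatives taken at fixed $\lm$. Put
\[
\psi_j=\frac{\D_j\xi}{\sqrt{a_j}}=\frac{\sqrt{a_j}\,(p^+-p^-)}{(p^+-p_j)(p^--p_j)} .
\]
Then $C=\sum\varphi_j\psi_j^2$. By \eqref{GT} and \eqref{ppm}, $\D_l\psi_j=\beta_{jl}\psi_l$ for $l\ne j$. So \eqref{norm} is equivalent to $X\log\psi_j+\frac12\varphi_j'=0$. Substitute \eqref{q} and $Xp^\pm=q(p^\pm)-W(p^\pm)$. The terms containing $q$ cancel, because $\deg q\le2$, and there remains
\[
W(p^+)=r_j^2\,W(p^-),\qquad r_j=\frac{p^+-p_j}{p^--p_j}.
\]
The $r_j$ are distinct. So either $W(p^+)=0$, or $N=2$ and $r_1=-r_2$.

\emph{Step 2: the case $W(p^+)=0$.} The function $I=W_2/W_1$ satisfies $I(p^+)=\lm$. By \eqref{ppm}, $\nabla_jI$ vanishes at $p^+$, so $I$ is a first integral. It is not constant in $p$, since $I(p_j)=u_j$.

For $W=W_1$ or $W_2$ we have $[\nabla_j,W\p_p]=E_j\p_p$, where
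\[
E_j=\p_jq+X\Big(\frac{a_j}{p-p_j}\Big)+\frac{a_j(\varphi_j'-q')}{p-p_j}-\frac{a_jq}{(p-p_j)^2}.
\]
By \eqref{q} the poles cancel, so $E_j$ is a polynomial of degree at most two. Take $l\ne j$. The Jacobi identity gives $[\nabla_l,E_j\p_p]=[\nabla_j,E_l\p_p]$. The right side is regular at $p_l$, and this forces $E_j$ to be a multiple of $(p-p_l)^2$. But $W_2=IW_1$, so the polynomial $E_j$ of $W_2$ is $I$ times that of $W_1$. Therefore both vanish.

It follows that $W_1\p_pI$ is a first integral too. A first integral is determined by its restriction to one generic value of $u$. So the field generated over $\C$ by $I$ and $W_1\p_pI$ embeds in $\C(p)$, and by L\"uroth's theorem it equals $\C(\Lm)$ for some first integral $\Lm$. By the chain rule,
\[
W_a\,\p_p\Lm=F_a(\Lm),\qquad F_a\in\C(\Lm).
\]
The vector field $W_a\p_p$ is regular on $\mathbb P^1$ away from the $p_j$. For generic $u$, a given value of $\Lm$ differs from all the $\Lm_j$. Hence $F_a\p_\Lm$ is regular everywhere on $\mathbb P^1$, and it vanishes at the fixed branch values. Evaluating at $p_j$ and using \eqref{crit}, we get $F_a(\Lm_j)=X_a\Lm_j$.

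\emph{Step 3: in the remaining cases, a M\"obius involution exchanges $p^+$ and $p^-$.} If $N=2$ and $r_1=-r_2$, it is the involution which fixes $p_1$ and $p_2$.

Let $N=1$. Use $\bar U$ as the coordinate, and denote by a dot the derivative at fixed $\lm$. Put $b=\dot p_1$ and $s_\pm=1/(p^\pm-p_1)$. Then \eqref{ppm} becomes $\dot s_\pm=s_\pm^3+bs_\pm^2$. For $K=(s_+-s_-)^{-2}$ and $\tau=s_++s_-+\frac23b$, this gives
\begin{equation}\label{K}
\dot K-\tfrac23b^2K=-\tfrac12-\tfrac32K\tau^2 .
\end{equation}
The proof of (a) shows that $\kappa=b/12$ in \eqref{Om23}. Hence $\tau=O(\xi^2)$, while $K=\xi^2/16+\cdots$. By \eqref{eig}, the dot lowers a positive order of vanishing in $\xi$ by exactly two. So the derivative of the right side of \eqref{K} is $O(\xi^4)$.

On the other hand $\dot\xi=s_--s_+$, so $K=(g_2-\lm g_1)/C$. Here $C$ is invertible in $\cO[[\xi]]$, and $\dot C=0$ by \eqref{norm}. The derivative of the left side of \eqref{K} therefore has the form $(\phi_2-\lm\phi_1)/C$ with $\phi_a\in\cO$. By \eqref{eig}, such an expression is $O(\xi^4)$ only if it is zero. So $K\tau^2$ has zero derivative and positive order, and $\tau=0$. The required involution is $s\mapsto-\frac23b-s$, where $s=1/(p-p_1)$.

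\emph{Step 4: conclusion in these cases.} By \eqref{ppm}, the involution preserves the vector fields $\nabla_j$, so they descend to the quotient line. Their only poles are simple and lie at fixed points of the involution, so the descended fields are regular. They form a compatible system of Riccati equations, which has a first integral of degree one. Thus we have a first integral $\Lm$ of degree two in $p$. We use the $\Lm_j$ as coordinates, so that $a_j=1/\Lm''(p_j)$.

If $N=2$, there is no fixed branch value. The function $(\Lm-\Lm_2)/(\Lm-\Lm_1)$ is proportional to $(p-p_2)^2/(p-p_1)^2$, whence $\beta_{12}^2=-\frac14(\Lm_1-\Lm_2)^{-2}$. So \eqref{flat} reads
\[
(\Lm_1-\Lm_2)(\varphi_1'+\varphi_2')=2(\varphi_1-\varphi_2).
\]
Differentiating in $\Lm_1$ and $\Lm_2$, we find that $\varphi_1''=\varphi_2''$ is constant. Substituting back, we see that $\varphi_1$ and $\varphi_2$ are the same polynomial.

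If $N=1$, put the fixed branch value at $\infty$. Then $\Lm-\Lm_1=1/\big(2a_1(s-s_*)^2\big)$, where $s_*=(s_++s_-)/2$. This gives
\[
C=\frac{2\,(X_2\Lm_1-\lm X_1\Lm_1)}{\Lm(p^+)-\Lm_1}.
\]
Both $C$ and $\Lm(p^+)$ are constant at fixed $\lm$. Hence $X_1\Lm_1$ and $X_2\Lm_1$ are affine functions of $\Lm_1$.
\end{proof}

The next lemma shows that the dispersive terms of the Lax operator carry no further freedom.

\begin{lemma}\label{lem-uniq}
Two reductions which have the same symbol $z$, satisfying \eqref{Lw}, are related by a Miura type transformation.
\end{lemma}

\begin{proof}
The operator $\cL$ is equivalent to the series $h=z-Uz^{-1}+\cdots$ defined by $\cL[h]=z$. This series has leading term $p(z,u)$, and it satisfies
\[
h_{t_2}=(h^2+\e h_x+2U)_x .
\]
Suppose that the series $h$ of the two reductions first differ at order $\e^k$, $k\ge1$, by a term $\eta$. Since the $\p_jz$ are independent, the two flows $t_2$ agree below this order. Let $\delta V_j$ and $\delta U$ be the differences of the flows and of $U$ at order $\e^k$. Regard $\eta$ as a series in $p^{-1}$. Then
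\begin{equation}\label{eta}
\p_{t_2}\eta-2\p_x(p\eta)=2\p_x\delta U+\sum_j\frac{a_j\,\delta V_j}{p-p_j},
\end{equation}
where $\p_{t_2}$ is the dispersionless flow and the derivatives are taken at fixed $z$.

Consider the class of $\eta$ modulo differential polynomials with coefficients in $\cO[p,\prod(p-p_j)^{-1}]$. If it is nonzero, let $u_j^{(l)}$, $l\ge1$, be a derivative of highest order on which it depends. The coefficient of $u_j^{(l+1)}$ in the class of the left side of \eqref{eta} is $2(p_j-p)\,\p\eta/\p u_j^{(l)}\ne0$. This is a contradiction, so $\eta$ is rational, with poles only at the $p_j$.

Suppose that $\eta=\eta_0(p-p_j)^{-l}+\cdots$ with $\eta_0\ne0$ and $l\ge2$. By \eqref{Lw} and \eqref{GT}, the left side of \eqref{eta} begins with
\[
-2(l-1)\,a_ju_{j,x}\,\eta_0\,(p-p_j)^{-l-1},
\]
which is impossible. Hence $\eta=\sum\eta_j/(p-p_j)$. Since $\nabla_jp=-a_j/(p-p_j)$, this difference is removed by a substitution $u_j\mapsto u_j\pm\e^k\eta_j/a_j$. The lemma follows by induction on $k$.
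\end{proof}

\paragraph{The classification.}
In Lemma \ref{lem-rat} we have $u_j=(F_2/F_1)(\Lm_j)$, so $F_1$ and $F_2$ are linearly independent. The vector fields $F_a\p_\Lm$ then have at most one common zero, and there is at most one fixed branch value. We are free to replace $\Lm$ by a M\"obius function of it. The value of $\Lm$ at $p=\infty$ is constant.

If there is no fixed branch value, we make $p=\infty$ a pole. Then all the poles are simple. Otherwise we put the fixed branch value at $\infty$, so that $\deg F_a\le1$. The point $p=\infty$ is then a pole of some order $n\ge1$, or it is an unramified point. In the latter case we make it a zero and put $n=-1$.

After rescaling, $\Lm=\chi(z)^n$ with $\chi(z)=z-c+O(z^{-1})$. Passing to an equivalent reduction, we get $\Lm=z^n$. So $\Lm$ has the form \eqref{rat}, and $F_1,F_2$ are admissible. The critical values identify $M$ with a domain in the space of such functions. By Lemma \ref{lem-uniq}, the reduction is equivalent to the one constructed in the Proposition. The pairs $(P_1,P_2)$ and $(Q_{F_1},Q_{F_2})$ have the same metrics, and by (a) they have the same central invariants. So they are Miura equivalent.

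Conversely, for any type and any independent admissible $F_1,F_2$, the Proposition provides a bihamiltonian structure preserved by the flows. It is semisimple at a generic point, with $u_j=(F_2/F_1)(\Lm_j)$. By (a), $1/(24c_j)$ is the value of $F_1\cdot(F_2/F_1)'$ at $\Lm_j$. This is \eqref{cF}, and (c) is proved.

\paragraph{The usual Hamiltonians.}
Assume \eqref{std}, and regard $\Lm$ as a series in the original variable $z$. The operators $P_a$ and $Q_{F_a}$ have the same hydrodynamic part. Put
\[
S_1=F_1\frac{d(z^r)}{d\Lm}-1,\qquad S_2=z^{-r}F_2\frac{d(z^r)}{d\Lm}-1 .
\]
Comparing \eqref{std} with \eqref{QF}, we see that the dispersionless flow of $z^kS_a$ vanishes for every $k\ge1$. If $S_a\ne0$, these series have all sufficiently large degrees. The dispersionless flows then span a finite-dimensional space. Since $\p_S\bar U=\p_x\res S(z)$, this contradicts Lemma \ref{lem-ann}. Hence
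\begin{equation}\label{last}
\frac{F_2}{F_1}=z^r,\qquad F_1\frac{d(z^r)}{d\Lm}=1,
\end{equation}
and \eqref{cF} equals $\frac1{24}$. This proves (b) and completes the proof of the Main Theorem. \hfill$\Box$

\section{Conclusion}\label{sec-5}

The value $\frac1{24}$ found in \cite{LZZ} does not depend on the particular form of the constrained Lax operator. Formula \eqref{main} comes from the dispersion relation of the KP equation, and the Hamiltonians in \eqref{std} only serve to normalize the pair of brackets. Some normalization is necessary. By \eqref{cF}, the pair $(Q_\Lm,Q_1)$ has $c_i=-1/(24u_i)$, and for the types $(1;1,\dots,1)$ the pair $(Q_1,Q_{\Lm^2})$ has $c_i=1/(48\sqrt{u_i})$.

For $n\ge1$, the space of functions \eqref{rat} is a genus zero Hurwitz Frobenius manifold with primary differential $dp$ \cite{Du}. Its flat metric and its intersection form are
\[
\sum_j\frac{d\Lm_j^2}{\Lm''(p_j)},\qquad\sum_j\frac{d\Lm_j^2}{\Lm_j\,\Lm''(p_j)},
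\]
which are the metrics of $Q_1$ and $Q_\Lm$. By \cite{LWZ}, the topological deformation of the principal hierarchy of a semisimple Frobenius manifold has a local bihamiltonian structure whose central invariants equal $\frac1{24}$. We obtain the following description.

\begin{cor}
Up to Miura type transformations, the semisimple bihamiltonian structures which represent a reduction of the KP hierarchy in the form \eqref{std} are exactly those of the topological deformations associated with the Hurwitz Frobenius manifolds \eqref{rat} with $n=r$.
\end{cor}

\begin{proof}
By \eqref{last}, the differential $d\Lm/F_1=d(F_2/F_1)$ has no residues. So $F_1\p_\Lm$ has a double zero, and $z^r$ is a M\"obius function of $\Lm$ with its pole at that zero. A fixed branch value, if there is one, lies at the same point. We may therefore take $\Lm=z^r$, and then $(F_1,F_2)=(1,\Lm)$. Conversely, $(Q_1,Q_\Lm)$ satisfies \eqref{std} for every type with $n=r$. It remains to apply part (b) and the results of \cite{DLZ1,LWZ} quoted above.
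\end{proof}

Our results are local on $M$ and formal in $\e$. They use the flow $t_2$, so they do not cover reductions of the BKP and CKP hierarchies, where unequal central invariants are known to occur \cite{DLZ2}. Lemma \ref{lem-disp} holds for every semisimple bihamiltonian structure, and it may be useful in those cases and for the two-dimensional Toda hierarchy.

\end{document}
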